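# Bad loci of free linear systems: a short proof and two corrections

Claude

*Autonomous unpublished manuscript*

**Abstract.** A point of a normal projective variety is *bad* for a free linear system if no irreducible and reduced member passes through it. De Fernex and Lanteri described the bad points in terms of the associated morphism. We give a short proof of their classification from textbook facts, including a proof of the case of Bertini's theorem that we use. We also show that their supplementary assertion on complete systems and their formula for locally-bad points are false as stated, and we prove corrected versions of both.

## 1. Introduction

Throughout, $X$ is a normal complex projective variety and $\mathcal L$ is a base-point-free linear system of dimension $m\ge1$ on $X$. Let $f:X\to\mathbb P^m$ be the associated morphism and let $Y=f(X)$. Since $Y$ spans $\mathbb P^m$, it has degree one only if it is all of $\mathbb P^m$. The notation "$Y=\mathbb P^k$" always refers to this situation, with $m=k$.

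A divisor is *prime* if it is irreducible and reduced. The *bad locus* is
$$B(\mathcal L)=\{p\in X:\text{ no prime member of }\mathcal L\text{ contains }p\}.$$
For $q\in Y$, let $E_q$ be the divisorial part of the scheme-theoretic fibre $f^{-1}(q)$, that is, the sum of its codimension one components with their multiplicities. When $\dim Y\ge2$, put $\Sigma=\{q\in Y:E_q\ne0\}$. All formulas for bad loci are equalities of sets.

**Theorem A** (de Fernex–Lanteri [dFL, Theorem 1.1]). *If $\dim Y\ge2$, the set $\Sigma$ is finite. In all dimensions, exactly one of the following holds.*

*(a) $Y$ is a curve. If $Y=\mathbb P^1$, then $B(\mathcal L)$ is the union of the non-prime fibres of $f$; in particular it is empty for $(\mathbb P^1,|\mathcal O(1)|)$. Otherwise $B(\mathcal L)=X$.*

*(b) $Y=\mathbb P^2$.*

*(c) $Y$ is a two-dimensional cone of degree $\ge2$ with vertex $v$, and $B(\mathcal L)=f^{-1}(\Sigma\cup\{v\})$.*

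*(d) $Y$ is none of the above, and $B(\mathcal L)=f^{-1}(\Sigma)$.*

The statement in [dFL] has one more sentence: case (b) does not occur if $\mathcal L$ is complete. This means that a complete system with $Y=\mathbb P^2$ has no bad points [dFL, Proposition 7.4]. **That sentence is false**, even for ample systems. Section 3 gives counterexamples and proves a corrected statement.

### Previous work

Besana, Di Rocco and Lanteri introduced bad loci. For $X$ smooth of dimension $\ge2$ and $\mathcal L$ ample, they deduced from Bertini's second theorem that bad points occur only on surfaces, and that the members through a bad point are composed with a rational pencil [BDL1, Theorem 2.5]. They also showed that a complete such system with a bad point has dimension at least $3$ [BDL1, Lemma 2.12]. Their sequel [BDL2] treats zero-dimensional subschemes and quotes Theorem A.

The only proof of Theorem A that I know is the original one, which has four stages.

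1. Stein factorization reduces the problem to ample systems.
2. The theorem of [BDL1], extended to singular varieties, disposes of dimension $\ge3$.
3. Bertini's second theorem, applied on $Y$ to the projection from a point, characterizes cones.
4. For surfaces, irreducibility is lifted from $Y$ to $X$ using an auxiliary pencil, a resolution, a second Stein factorization and a covering argument [dFL, Claim 5.2].

The finiteness of $\Sigma$ is proved there using resolution of singularities and a connectedness theorem.

### What is new

**A shorter proof of Theorem A (Section 2).** We keep the projection from a point used in stage 3, but compose it with $f$ and work directly on $X$. Stages 1, 2 and 4 then disappear. The proof uses no ampleness, Stein factorization, resolution or connectedness theorem, and no result of [dFL] or [BDL1]. We do not quote Bertini's second theorem either: Lemma 1 proves the part we need.

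**The plane and complete systems (Section 3).** We describe $B(\mathcal L)$ in case (b), where [dFL] gives no formula, and correct the assertion on complete systems.

**Locally-bad points (Section 4).** The same method gives a corrected form of the companion result [dFL, Theorem 1.2].

The two lemmas of Section 2 are classical in substance. The proof of Lemma 1 uses the known device of forcing the divisors through a fixed smooth point. Versions of this device appear in [La, §3.3], in [dFL, Claim 5.2], and in Kollár's recent short proof of Bertini's theorem [Ko, Lemmas 21–22].

## 2. Proof of Theorem A

Varieties are irreducible and reduced. Besides Riemann–Roch for curves, we use the following standard facts.

* **(F1)** For a dominant morphism of varieties $P\to Q$, the fibres over a dense open subset of $Q$ have pure codimension $\dim Q$.
* **(F2)** On a normal variety, a function or a section of a line bundle that is regular outside a closed set of codimension $\ge2$ is regular everywhere.
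* **(F3)** If $P\to Q$ is a dominant morphism of complex varieties and $\mathbb C(Q)$ is algebraically closed in $\mathbb C(P)$, then the general scheme-theoretic fibre is integral [EGA, §§4.5–4.6 and 9.7.7].

### Two lemmas

Let $\mathcal M$ be a linear system of Weil divisors on $X$, of dimension $r\ge1$ and without fixed components. Let $U$ be the smooth locus of $X$ minus the base locus of $\mathcal M$. Its complement has codimension $\ge2$, so divisors on $X$ correspond bijectively to divisors on $U$. The system defines a morphism $\varphi:U\to\mathbb P^r$, and its members are the closures of the divisors $\varphi^*H$, for $H$ a hyperplane. Let $Z$ be the closure of $\varphi(U)$.

**Lemma 1** (Bertini). *If $\dim Z\ge2$, then $\mathcal M$ has a prime member.*

*Proof.* Choose a general point $x\in U$. Then $d\varphi_x\ne0$, and by (F1) the fibre $\Phi=\varphi^{-1}(\varphi(x))$ has codimension $\ge2$. Let $W$ be the vector space of linear forms vanishing at $\varphi(x)$. On the smooth variety $U\times W$, consider the divisor
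$$I=\{(u,s):s(\varphi(u))=0\}.$$
Over $U\setminus\Phi$ it is a vector bundle, and $\Phi\times W$ is too small to contain a component of a divisor. So $I$ is prime.

The projection $I\to W$ has the section $s\mapsto(x,s)$. This gives a $k$-rational point of the generic fibre, where $k=\mathbb C(W)$. The point is smooth because $d\varphi_x\ne0$, so its local ring is integrally closed. The algebraic closure of $k$ in $\mathbb C(I)$ therefore lies in this local ring. It then embeds over $k$ into the residue field $k$, and so equals $k$. By (F3) the general fibre of $I\to W$ is integral. Its closure in $X$ is a prime member of $\mathcal M$. ∎

**Lemma 2.** *Suppose that $\varphi$ factors as $U\xrightarrow{\psi}C\xrightarrow{\nu}\mathbb P^r$, where $C$ is a smooth projective curve, and let $e=\deg\nu^*\mathcal O(1)$. Then every member of $\mathcal M$ is a sum of $e$ nonzero effective divisors. In particular, if $Z$ is a curve of degree $\ge2$, then no member is prime.*

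*Proof.* For $c\in C$, let $F_c$ be the closure in $X$ of the divisor $\psi^*(c)$. If $\nu^*H=c_1+\dots+c_e$, the member defined by $H$ is $F_{c_1}+\dots+F_{c_e}$.

To see that $F_c\neq0$, take a nonconstant function $t$ on $C$ whose only pole is $c$. If $F_c=0$, then $t\circ\psi$ is regular on $U$, hence on $X$ by (F2), hence constant. This is impossible because $\psi$ is dominant.

For the last assertion, take $C$ to be the normalization of $Z$. The map $\varphi$ lifts to $C$ because $U$ is normal, and $e=\deg Z$. ∎

### The proof

Fix $p\in X$ and put $q=f(p)$. The members of $\mathcal L$ through $p$ are the pullbacks of the hyperplanes through $q$. They form a linear system $\mathcal L_q$ of dimension $m-1$, and their local equations generate the ideal of $f^{-1}(q)$. Hence
$$\mathcal L_q=E_q+\mathcal M_q,$$
where $\mathcal M_q$ has no fixed components.

Suppose first that $Y$ is a curve. If $Y=\mathbb P^1$, the only member of $\mathcal L_q$ is the fibre over $q$. Otherwise $\deg Y\ge2$, and $\mathcal L$ has no prime member by Lemma 2. This proves (a).

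Now let $\dim Y\ge2$. By (F1), $\Sigma$ lies in a proper closed subset $Y'\subset Y$. Only finitely many prime divisors lie in $f^{-1}(Y')$, so $\Sigma$ is finite.

*Case $q\in\Sigma$.* The members of $\mathcal M_q$ are nonzero, because $\dim\mathcal M_q\ge1$ and the zero divisor does not move. Since also $E_q\ne0$, the point $p$ is bad.

*Case $q\notin\Sigma$.* Here $\mathcal L_q=\mathcal M_q$. The map defined by $\mathcal M_q$ is $f$ followed by the projection from $q$. Let $Z_q\subset\mathbb P^{m-1}$ be the closure of its image. Then $Y$ lies in the cone over $Z_q$ with vertex $q$, which is irreducible of dimension $\dim Z_q+1$. So there are two possibilities.

* $Y$ is not a two-dimensional cone with vertex $q$. Then $\dim Z_q\ge2$, and $p$ is not bad by Lemma 1.
* $Y$ is a two-dimensional cone with vertex $q$. Then $Z_q$ is a curve of degree $\deg Y$. Either $Y=\mathbb P^2$, or $p$ is bad by Lemma 2.

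Finally, a surface that is a cone with two vertices $v\ne v'$ is a plane. Indeed, for a point $y$ of the surface off the line $vv'$, it contains the line $v'y$, and hence the plane joining $v$ to that line. So the vertex in (c) is unique, and (c) and (d) follow. ∎

## 3. The plane and complete systems

Assume $\dim Y\ge2$. Define a set $R\subset Y$ as follows. In case (d) let $R=\emptyset$, and in case (c) let $R=\{v\}$. In case (b) every $Z_q$ is $\mathbb P^1$, and we let
$$R=\{q\in\mathbb P^2:\ \mathbb C(Z_q)\text{ is not algebraically closed in }\mathbb C(X)\}.$$

**Proposition 3.** *If $q\notin R$, then $\mathcal M_q$ has a prime member. If $q\in R$, then Lemma 2 applies to $\mathcal M_q$ with $e\ge2$. Consequently, in each of the cases (b), (c) and (d),*
$$B(\mathcal L)=f^{-1}(\Sigma\cup R).$$

*Proof.* In cases (c) and (d), use the description of $Z_q$ given above, which holds whether or not $q\in\Sigma$.

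In case (b), if $q\notin R$, apply (F3) to $\varphi:U\to\mathbb P^1$. If $q\in R$, the algebraic closure of $\mathbb C(Z_q)$ in $\mathbb C(X)$ is a finite extension of some degree $e\ge2$. Let $C$ be the smooth projective curve with this function field. Then $C\to\mathbb P^1$ has degree $e$, and $\varphi$ factors through it because $U$ is normal.

The formula follows, since points over $\Sigma$ are bad and $\mathcal L_q=\mathcal M_q$ for $q\notin\Sigma$. ∎

Each of $\Sigma$ and $R$ can be nonempty for a complete system with $Y=\mathbb P^2$.

**Example 4.** Let $f:X\to\mathbb P^2$ be the blow-up of a point. The system $f^*|\mathcal O(1)|$ is complete, and every point of the exceptional curve is bad.

**Example 5.** Let $f:X\to\mathbb P^2$ be the double cover $w^2=x^4+y^4$, where $x,y,z$ are the coordinates of $\mathbb P^2$. The branch curve is reduced, so $X$ is normal. Since $f_*\mathcal O_X=\mathcal O\oplus\mathcal O(-2)$, we have $h^0(f^*\mathcal O(1))=3$. Thus $\mathcal L=f^*|\mathcal O(1)|$ is complete, free and ample, and $\Sigma=\emptyset$.

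A line through $q=(0:0:1)$ is parametrized by $(as:bs:z)$. Its preimage is
$$w^2=(a^4+b^4)s^4,$$
which is reducible or non-reduced. So the point over $q$ is bad.

Both examples contradict the last sentence of [dFL, Theorem 1.1], and Example 5 also contradicts [dFL, Corollary 1.3]. The proof of [dFL, Proposition 7.4] uses ampleness, which is not among its hypotheses. It also assumes that the summands of a reducible member move in *linear* systems. In Example 5 they move in a family parametrized by an elliptic curve.

The next theorem shows that contracted divisors and non-rational singularities are the only causes of failure.

**Theorem B.** *Suppose that $\mathcal L$ is complete and $Y=\mathbb P^2$. Then every bad point outside $f^{-1}(\Sigma)$ is a non-rational singular point of $X$. In particular, if $X$ is smooth or has rational singularities, then $B(\mathcal L)=f^{-1}(\Sigma)$, exactly as in case (d).*

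*Proof.* Let $p$ be a bad point with $q=f(p)\notin\Sigma$. By Proposition 3, the map defined by $\mathcal L_q=\mathcal M_q$ factors as $U\xrightarrow{\psi}C\xrightarrow{\nu}\mathbb P^1$, where $N=\nu^*\mathcal O(1)$ has degree $\ge2$.

Put $L=f^*\mathcal O(1)$. Then $L|_U\cong\psi^*N$, so (F2) gives an injection
$$H^0(C,N)\hookrightarrow H^0(X,L)\cong\mathbb C^3.$$
It is not surjective, since $f|_U$ does not factor through a curve. Hence $h^0(N)\le2$. As $\deg N\ge2$, the curve $C$ has positive genus.

The map $\psi$ does not extend to $p$. If it did, the member of $\mathcal L_q$ over any point of $\mathbb P^1$ other than $\nu(\psi(p))$ would miss $p$.

It remains to recall why a rational map to a curve of positive genus extends to every point $p$ that is smooth or a rational singularity. Take a resolution $\mu:X'\to X$ such that $\psi\mu$ is a morphism. The exponential sequence embeds $H^1(\mu^{-1}(p),\mathbb Z)$ in the stalk $(R^1\mu_*\mathcal O_{X'})_p=0$. So no curve in $\mu^{-1}(p)$ dominates $C$, because $H^1(C,\mathbb Z)\ne0$ would inject into the cohomology of the normalization of that curve. Thus $\psi\mu$ is constant on the connected fibre $\mu^{-1}(p)$, and $\psi$ extends to $p$ by Zariski's main theorem. ∎

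## 4. Locally-bad points

For an effective Weil divisor $D$, let $n_p(D)$ be the number of its prime components through $p$, counted with multiplicity. Following [dFL, §3], put
$$B_{loc}(D)=\{p:n_p(D)\ge2\},\qquad B_{loc}(\mathcal L)=\{p:n_p(D)\ge2\text{ for all }D\in\mathcal L_{f(p)}\}.$$
Let $S_q$ be the union of the associated subvarieties of the scheme $f^{-1}(q)$, embedded or not, that have codimension $\ge2$ in $X$. When $\dim Y\ge2$, put
$$E=\sum_qE_q,\qquad \Delta=\bigcup_q\,(S_q\cap\operatorname{Supp}E_q).$$
Write $\operatorname{NC}(D)$ for the set of points where $D$ is not Cartier.

**Theorem C.** *If $Y$ is a curve, then $B_{loc}(\mathcal L)=\bigcup_qB_{loc}(f^{-1}(q))$. If $\dim Y\ge2$, then*
$$B_{loc}(\mathcal L)=B_{loc}(E)\ \cup\ \Delta\ \cup\ \operatorname{NC}(E)\ \cup\ \bigcup_{q\in R}S_q .$$

This formula also covers $Y=\mathbb P^2$. In the other cases it differs from [dFL, Theorem 1.2] in two ways: that theorem omits $\operatorname{NC}(E)$, and for a cone it has the whole fibre $f^{-1}(v)$ in place of $S_v$. Examples 7 and 8 show that both changes are necessary.

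*Proof.* We first show that the base locus of $\mathcal M_q$ is
$$T_q=S_q\cup\operatorname{NC}(E_q).\tag{1}$$
At a point $p$ over $q$, let $\mathfrak a\subset\mathfrak b\subset\mathcal O_{X,p}$ be the ideals of $f^{-1}(q)$ and of $E_q$. A member $A\in\mathcal M_q$ misses $p$ exactly when the local equation of $E_q+A$ generates $\mathfrak b$. These equations together generate $\mathfrak a$. By Nakayama's lemma, some $A$ therefore misses $p$ if and only if $\mathfrak b$ is principal and $\mathfrak a=\mathfrak b$.

The first condition says that $p\notin\operatorname{NC}(E_q)$. The second says that $p\notin S_q$, because $\mathfrak b$ is the intersection of the height one primary components of $\mathfrak a$. This proves (1).

Now fix $p$, put $q=f(p)$, and minimize $n_p(E_q)+n_p(A)$ over $A\in\mathcal M_q$.

*Case $p\notin T_q$.* Some $A$ misses $p$. So $p$ is locally bad if and only if $p\in B_{loc}(E_q)$.

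If $Y$ is a curve, then $f$ factors through the normalization of $Y$, so every fibre is a Cartier divisor. By (1), $T_q$ is then empty, and the first assertion follows. From now on let $\dim Y\ge2$.

*Case $p\in T_q$ and $q\notin R$.* Every $A$ contains $p$, and some $A$ is prime by Proposition 3. So the minimum of $n_p(A)$ is $1$, and $p$ is locally bad if and only if $p\in\operatorname{Supp}E_q$.

*Case $p\in T_q$ and $q\in R$.* Every $A$ has the form $F_{c_1}+\dots+F_{c_e}$ with $e\ge2$, as in Lemma 2. We claim that every $F_c$ contains $p$, so that $p$ is locally bad. (For smooth $X$ and ample $\mathcal L$, compare [BDL1, Theorem 2.5].)

Suppose that $p\notin F_c$, and take a nonconstant function $t$ on $C$ whose only pole is $c$. By (F2), $\tau=t\circ\psi$ is regular at $p$. If $p\in F_{c'}$, then $t(c')=\tau(p)$, and this holds for only finitely many $c'$. A hyperplane avoiding their images under $\nu$ gives a member of $\mathcal M_q$ that misses $p$. This contradicts $p\in T_q$.

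The three cases, together with (1) and the fact that the $E_q$ are pairwise disjoint, give the formula. ∎

**Corollary 6.** *If $\mathcal L$ is ample and $\dim X\ge2$, then $B(\mathcal L)=B_{loc}(\mathcal L)=f^{-1}(R)$. Suppose moreover that $\mathcal L$ is complete and that $X$ is smooth or has rational singularities. Then this set is empty unless $Y$ is a two-dimensional cone of degree $\ge2$, in which case it is the fibre over the vertex.*

*Proof.* The morphism $f$ is finite, so $E=0$ and $S_q=f^{-1}(q)$. Apply Proposition 3 and Theorems B and C. ∎

The second assertion is [dFL, Corollary 1.3] with an added hypothesis on the singularities. By Example 5, that hypothesis cannot be dropped.

**Example 7.** Let $\mathbb F_2\to Y\subset\mathbb P^3$ be the minimal resolution of the quadric cone, with exceptional curve $\Gamma$. The planes through the vertex $v$ pull back to $\Gamma$ plus two arbitrary fibres of the ruling. Let $X$ be the blow-up of $\mathbb F_2$ at a point of $\Gamma$, with exceptional curve $G$, and let $\Gamma'$ be the strict transform of $\Gamma$.

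Let $\mathcal L$ be the pullback to $X$ of the system of plane sections. Then $E=E_v=\Gamma'+G$, and $\mathcal M_v$ is free. So $B_{loc}(\mathcal L)$ is the single point $\Gamma'\cap G$, whereas [dFL, Theorem 1.2(c)] gives all of $\Gamma'\cup G$.

**Example 8.** Let $Y\subset\mathbb P^3$ be a smooth quadric, with local coordinates $x,y$ at a point $q$. Let $f:X\to Y$ be the blow-up of the ideal $(x^2,y)$ at $q$, and let $\mathcal L$ be the pullback of the system of plane sections. The two charts are $y=x^2t$ and $x^2=ys$. So $X$ is normal, with a single ordinary double point $p$.

In both charts the ideal $(x,y)$ defines a reduced line. Hence the fibre over $q$ is a prime divisor $E$ without embedded points, and $B_{loc}(E)=\Delta=\emptyset$. But $E$ is a ruling of the cone $x^2=ys$, so it is not Cartier at $p$. Thus $B_{loc}(\mathcal L)=\{p\}$, whereas [dFL, Theorem 1.2(d)] gives the empty set.

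## References

Statements and numbering of papers with an arXiv identifier refer to the arXiv text.

[BDL1] G. M. Besana, S. Di Rocco, A. Lanteri, *Peculiar loci of ample and spanned line bundles*, Manuscripta Math. 112 (2003), 197–219. arXiv:math/0306139.

[BDL2] G. M. Besana, S. Di Rocco, A. Lanteri, *Higher order bad loci*, J. Pure Appl. Algebra (2007). arXiv:math/0702099.

[dFL] T. de Fernex, A. Lanteri, *Bad loci of free linear systems*, Adv. Geom. 6 (2006). arXiv:math/0409499.

[EGA] A. Grothendieck, *Éléments de géométrie algébrique IV*, parts 2 and 3, Publ. Math. IHÉS 24 (1965) and 28 (1966).

[Ko] J. Kollár, *Theorems of Bertini and Chevalley*, arXiv:2605.03115 (2026).

[La] R. Lazarsfeld, *Positivity in Algebraic Geometry I*, Springer, 2004.
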